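\documentclass[10pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oc}{\mathord{!}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Sq}{\mathsf{S}}
\newcommand{\FVEC}{\mathsf{FVEC}}
\newcommand{\MAT}{\mathsf{MAT}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\tr}{\mathsf{tr}}

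\title{Compact Closure and Codigging in Models of \\ Differential Linear Logic over a Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Differential linear categories are the categorical models of differential linear logic, and their exponential modality abstracts the bosonic Fock space. The relational model has two further symmetries: it is compact closed, and it has a codigging. It also has a scalar with $\omega=1+\omega$, which excludes negatives. Can either symmetry be had over a field? In this paper, we show that compact closure can. Finite-dimensional vector spaces over $k$ admit the structure of a differential linear category exactly when $k$ is finite. There is a non-trivial compact closed model over every field, and there is one whose scalars are exactly the complex numbers. The construction yields many maps with zero derivative: the Frobenius map becomes a differential constant unit, the structure by which Lemay recognises cofree Cartesian differential categories. Conversely, every such model contains a non-constant map with zero derivative. From the same calculations we deduce that, over a field, there is no codigging if the exponential is free, or if maps are determined by their Taylor series or by their values. In particular, Vicary's axioms for the quantum harmonic oscillator have no non-trivial model over the complex numbers, contrary to his conjecture.
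\end{abstract}

\tableofcontents

\section{Introduction}

Differential categories were introduced by Blute, Cockett, and Seely \cite{BCS06} to give a semantics to differential linear logic \cite{Ehr18}. A model of the logic, called a differential linear category (Definition \ref{def:dlc}), is a symmetric monoidal category with biproducts and a comonad $\oc$, where maps $\oc A\to B$ are thought of as smooth maps and can be differentiated. The same structure has a second reading, in which $\oc A$ is the bosonic Fock space on $A$ \cite{BPS94,Fio15,Vic08}. Differentiation and multiplication by the variable then become creation and annihilation operators, and they satisfy the canonical commutation relation $a^-a^+=1+a^+a^-$.

The category of sets and relations is a model with two additional symmetries. It is compact closed, so every object has a dual and every endomorphism has a trace. It also has a \emph{codigging} (Definition \ref{def:codig}), a map $\oc\oc A\to\oc A$ introduced by Kerjean and Lemay \cite{KL23} which makes the exponential rules of the logic fully symmetric. However, both calculus and quantum theory need real or complex coefficients. This paper is about whether the two symmetries survive when the coefficients form a field.

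For compact closure, the evidence so far has been negative. The standard compact closed models are relations, weighted relations \cite{LMMP13}, and the quantum model of Pagani, Selinger, and Valiron \cite{PSV14}. All of them have infinite sums, and hence a scalar with $\omega=1+\omega$. Lemay showed in \cite{Lem20}, by a trace argument, that finite-dimensional Hilbert spaces carry no non-trivial differential structure. Finite-dimensional vector spaces over a finite field do model ordinary linear logic \cite{VZ14}, but the non-linear maps of that model are bare functions and have no derivatives. The exterior algebra over $\F_2$ has also been put forward as an exponential, following Hyland and Schalk \cite{HS03}, but it is too small to give a differential linear category (Remark \ref{rem:exterior}). This leaves open whether there is any non-trivial compact closed model with complex coefficients, or even with negatives.

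For codigging, there is a conjectural positive answer. Vicary axiomatised the quantum harmonic oscillator by asking for a free exponential that is compatible with a dagger (Definition \ref{def:qho}), and the dagger of its digging is then a codigging \cite{KL23}. He conjectured that a suitable category of complex inner product spaces and unbounded operators satisfies his axioms \cite[Section 6]{Vic08}. Kerjean and Lemay explained why several familiar models in topological vector spaces have no codigging, and they built a graded substitute from functions of controlled growth \cite{KL23}. Their work leaves open whether a better choice of spaces and functions would give an ungraded model.

Our models resemble those in Lemay's study of cofree Cartesian differential categories \cite{Lem22}. The key idea of that paper is that the maps with zero derivative, called differential constants, may be as plentiful as arbitrary functions. They then have an identity of their own, the differential constant unit $\varsigma$ (Definition \ref{def:dcon}), and a general map amounts to an unrelated choice of Taylor series at each point. It is also shown there that polynomials have no differential constant unit. Over a finite field, however, they have a candidate for one, namely the Frobenius map.

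In Section \ref{sec:finite}, we impose the single equation which makes Frobenius a differential constant unit. The resulting quotient of the symmetric algebra is finite-dimensional and retains all of the differential structure (Theorem \ref{thm:finite}). It follows that finite-dimensional vector spaces over $k$ can be made into a differential linear category if and only if $k$ is finite (Corollary \ref{cor:fvec}). In Section \ref{sec:fields}, we take ultraproducts of these models and settle the first question. There is a non-trivial compact closed differential linear category over every field, and there is one whose field of scalars is $\C$ (Theorem \ref{thm:fields}). We also show that the ultraproduct over the prime fields has a cofree Cartesian differential category as a quotient (Proposition \ref{prop:cofree}).

In Section \ref{sec:necessary}, we prove that differential constants cannot be avoided. If $\oc I$ has a dual, where $I$ is the monoidal unit, then a trace produces a smooth map $t$ which behaves like the geometric series. In the presence of negatives, $(1-x)t(x)$ is a differential constant taking both of the values $0$ and $1$ (Proposition \ref{prop:kappa}). In Section \ref{sec:codig}, we show that a codigging makes $\oc I$ self-dual in each of the usual kinds of model. As a result, over a field there is no codigging when the exponential is free, when smooth maps are determined by their Taylor series, or when they are determined by their values (Theorem \ref{thm:codig}). No topology or growth condition enters the argument. In particular, Vicary's conjecture is false (Corollary \ref{cor:vicary}). We do not decide whether codigging and negatives can coexist outside the classes covered by Theorem \ref{thm:codig}.

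\section{Differential Linear Categories}\label{sec:background}

This section fixes our conventions and sets up a notation for computing with smooth maps. Proofs of the standard facts recalled here can be found in \cite{BCLS20,BCS06,BCS09}.

Throughout, $\X$ is a symmetric monoidal category, treated as strict, with unit $I$ and with finite biproducts over which $\otimes$ distributes. Composition in $\X$ is written by juxtaposition, so $gf$ means $f$ followed by $g$. The \textbf{scalars} are the elements of the commutative semiring $\X(I,I)$, which acts on every hom-set. We say that $\X$ is \textbf{trivial} if $1=0$ in this semiring, that it \textbf{has negatives} if the semiring is a ring, and that it is \textbf{$k$-linear} if we are given a homomorphism $k\to\X(I,I)$.

\begin{definition} \cite{BCLS20} A \textbf{storage modality} on $\X$ is a comonad $(\oc,\delta,\eps)$ together with natural maps $\Delta:\oc A\to\oc A\otimes\oc A$ and $e:\oc A\to I$ such that each $(\oc A,\Delta,e)$ is a cocommutative comonoid, $\delta$ is a comonoid morphism, and the \textbf{Seely maps}
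\[ \chi=(\oc\pi_0\otimes\oc\pi_1)\Delta:\oc(A\oplus B)\to\oc A\otimes\oc B \qquad\qquad e_0:\oc 0\to I \]
are invertible.
\end{definition}

Put $\nabla=\oc[1,1]\,\chi^{-1}:\oc A\otimes\oc A\to\oc A$ and $u=\oc(0)\,e_0^{-1}:I\to\oc A$. Then $\oc A$ is a commutative and cocommutative bialgebra, the maps $\oc f$ and $\chi$ are bialgebra morphisms, and:
\begin{equation}\label{eq:bialg}
\oc(f+g)=\nabla(\oc f\otimes\oc g)\Delta \qquad \oc(0)=ue \qquad \eps\nabla=\eps\otimes e+e\otimes\eps \qquad \eps u=0
\end{equation}

\begin{definition}\label{def:dlc} \cite{BCLS20,BCS06} A \textbf{differential linear category} is a category $\X$ as above with a storage modality and a natural map $\eta:A\to\oc A$, called the \textbf{codereliction}, such that the following hold, where $\mathsf{d}_A=\nabla(1\otimes\eta):\oc A\otimes A\to\oc A$:
\begin{enumerate}[{\bf [dC.1]}]
\item $e\eta=0$
\item $\Delta\eta=\eta\otimes u+u\otimes\eta$
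\item $\eps\eta=1$
\item $\delta\,\mathsf{d}_A=\mathsf{d}_{\oc A}(\delta\otimes\mathsf{d}_A)(\Delta\otimes 1)$
\end{enumerate}
It is \textbf{compact closed} if every object has a dual.
\end{definition}

These four axioms are the constant rule, the product rule, the linear rule, and the chain rule. Since compact closed categories are $\ast$-autonomous, a compact closed differential linear category is a model of classical differential linear logic.

A \textbf{smooth map} from $A$ to $B$ is a coKleisli map $f:\oc A\to B$, and we write $\circ$ for coKleisli composition. Smooth maps form a Cartesian differential category with derivative $\mathsf{D}[f]=f\,\mathsf{d}\,(1\otimes\eps)\chi$ \cite[Proposition 3.2.1]{BCS09}. In particular, they have higher derivatives $\partial^n[f]:A\times A^n\to B$, which satisfy Fa\`a di Bruno's formula.

\begin{definition}\label{def:dcon} \cite[Section 6]{Lem22} A smooth map $f$ is a \textbf{differential constant} if $\mathsf{D}[f]=0$. A \textbf{differential constant unit} is a family of differential constants $\varsigma:A\to A$, one for each object, such that $\varsigma\circ f=f=f\circ\varsigma$ for all differential constants $f$.
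\end{definition}

Given such a unit, the differential constants form a category with identities $\varsigma$. The cofree Cartesian differential category over it is the Fa\`a di Bruno construction \cite{CS11}. Its maps $A\to B$ are the sequences of differential constants $f_n:A\times A^n\to B$ that are multilinear and symmetric in their last $n$ arguments. There is a comparison functor into it, which preserves derivatives:
\begin{equation}\label{eq:compare}
f\longmapsto\big(\varsigma\circ\partial^n[f]\big)_{n\in\mathbb{N}}
\end{equation}
Lemay proves that being cofree is equivalent to having a unit for which (\ref{eq:compare}) is invertible \cite[Section 6]{Lem22}.

Most of our calculations concern the object $H=\oc I$. By the Seely maps, a map $f:H^{\otimes n}\to B$ of $\X$ is the same as a smooth map $I^n\to B$, which we write as $f\ket{x_1,\dots,x_n}$. Substitution for the variables denotes coKleisli composition. In particular, each scalar $c$ gives a map $\ket{c}:I\to H$. The product of two smooth maps $f,g$ with the same domain is $(f\otimes g)\Delta$. This product is preserved by substitution and satisfies the Leibniz rule. In this notation, the structure maps of $H$ are:
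\[ \Delta\ket{x}=\ket{x,x} \quad\ e\ket{x}=1 \quad\ \eps\ket{x}=x \quad\ \nabla\ket{x,y}=\ket{x+y} \quad\ u=\ket{0} \quad\ \oc(c)\ket{x}=\ket{cx} \]
Define $a^+=\nabla(1\otimes\eta)$ and $a^-=(1\otimes\eps)\Delta$, both of type $H\to H$, and define $m:H\otimes H\to H$ by $m\ket{x,y}=\ket{xy}$. Then $a^+\ket{x}=\partial_x\ket{x}$, $a^-\ket{x}=x\ket{x}$, and $a^+u=\eta$. For $f:H\to B$ we also write $f(x)=f\ket{x}$ and $f'=fa^+$.

\begin{lemma}\label{lem:ket} In a differential linear category:
\begin{enumerate}[{\em (i)}]
\item $a^-a^+=1+a^+a^-$;
\item $a^-m=m(a^-\otimes a^-)$;
\item $m(a^+\otimes 1)=a^+m(1\otimes a^-)$;
\item $m$ is commutative, $m(u\otimes 1)=ue$, and $m(\ket{c}\otimes 1)=\oc(c)$ for every scalar $c$.
\end{enumerate}
\end{lemma}
\begin{proof} For (i), the Leibniz rule gives $a^-a^+\ket{x}=\partial_x(x\ket{x})=\ket{x}+x\,a^+\ket{x}$. Both sides of (ii) send $\ket{x,y}$ to $xy\ket{xy}$. Equation (iii) is the instance $\partial_x\ket{xy}=y\,a^+\ket{xy}$ of the chain rule. Lastly, (iv) is read off from $m\ket{x,y}=\ket{xy}$.
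\end{proof}

The familiar models satisfy at least one of the following conditions. We impose the last two only on maps of one variable, so they are weaker than their usual forms.

\begin{definition}\label{def:classes} A differential linear category is:
\begin{enumerate}[{\em (i)}]
\item \textbf{Lafont} if $\eps$ exhibits each $(\oc A,\Delta,e)$ as the cofree cocommutative comonoid on $A$;
\item \textbf{Taylor} if $f,g:H\to B$ are equal whenever $f^{(n)}(0)=g^{(n)}(0)$ for all $n\geq 0$;
\item \textbf{well-pointed} if $f,g:H\to B$ are equal whenever $f(c)=g(c)$ for all scalars $c$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:standard} The following are standard differential linear categories.
\begin{enumerate}[{\em (i)}]
\item Sets and relations, with $\oc A$ the set of finite multisets on $A$, form a compact closed model which is Lafont and Taylor.
\item For a field $k$, the symmetric algebra $\Sym$ makes the opposite of the category of $k$-vector spaces into a Lafont model \cite{BCLS20,BCS06}. Read in vector spaces, $\delta$ and $\eps$ are the monad structure of $\Sym$, while $\Delta$ and $e$ are the algebra structure of $\Sym(V)$, and $\eta$ is the projection onto degree one.
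\item K\"othe spaces and finiteness spaces give Taylor models \cite{Ehr18}, and convenient vector spaces give a well-pointed one \cite{BET12}.
\end{enumerate}
\end{example}

\section{Finite-Dimensional Models}\label{sec:finite}

In this section, we determine the fields $k$ for which the category $\FVEC_k$ of finite-dimensional vector spaces, with its usual tensor product, can be made into a differential linear category.

Let $k=\F_q$ have characteristic $p$. The polynomial $\varsigma(x)=x^q$ has zero derivative, and it commutes with every polynomial map over $k$. The polynomials with zero derivative are the polynomials in the $p$-th powers of the variables. So the only thing that keeps $\varsigma$ from being a differential constant unit is that $x^p\circ\varsigma\neq x^p$. We impose this equation.

\begin{definition} Let $\theta(x)=x^{pq}-x^p=(x^q-x)^p$. A commutative $k$-algebra $R$ is a \textbf{$\varsigma$-algebra} if $\theta(r)=0$ for all $r\in R$. For a vector space $V$, let $\Sq(V)$ be the free $\varsigma$-algebra on $V$, that is, the quotient of $\Sym(V)$ by the ideal generated by all $\theta(f)$ with $f\in\Sym(V)$.
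\end{definition}

\begin{lemma}\label{lem:basis} If $(x_i)$ is a basis of $V$, then $\Sq(V)=k[x_i]/(\theta(x_i))$. Hence $\Sq(0)=k$, the canonical map $\Sq(V)\otimes\Sq(W)\to\Sq(V\oplus W)$ is invertible, and $\dim\Sq(k^n)=(pq)^n$.
\end{lemma}
\begin{proof} In any commutative $k$-algebra, the zeros of $\theta$ are the elements on which the ring endomorphisms $r\mapsto r^{pq}$ and $r\mapsto r^p$ agree. They therefore form a subring, and this subring contains $k$. So an algebra generated by zeros of $\theta$ is a $\varsigma$-algebra. This applies to $k[x_i]/(\theta(x_i))$, which proves the first claim. The others follow because the monomials with all exponents less than $pq$ form a basis.
\end{proof}

\begin{theorem}\label{thm:finite} For every finite field $k=\F_q$, the category $\FVEC_k$ is a compact closed differential linear category with $\oc A=\Sq(A^\ast)^\ast$.
\end{theorem}
\begin{proof} We show that the structure of Example \ref{ex:standard}.(ii) descends along the quotient maps $\rho:\Sym(V)\to\Sq(V)$. The functor $\Sq$ is the monad of the free-forgetful adjunction for $\varsigma$-algebras. Its multiplication $\Sq\Sq(V)\to\Sq(V)$ is the algebra homomorphism that extends the identity of $\Sq(V)$. The maps $\rho$ are natural algebra homomorphisms, and they preserve the units of the two monads. They also preserve the multiplications, since the two resulting algebra homomorphisms $\Sym\,\Sym(V)\to\Sq(V)$ both restrict to $\rho$ on generators. By Lemma \ref{lem:basis}, the Seely maps of $\Sq$ are invertible. So $\nabla$ and $u$ are defined for $\Sq$, and $\rho$ commutes with them. Since $\theta(x_i)$ has no terms of degree less than two, the projection $\Sym(V)\to V$ onto degree one vanishes on the kernel of $\rho$. It thus descends to a natural map $\Sq(V)\to V$, which we take as $\eta$.

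We now know that $\rho$ commutes with all of the structure maps. Read in vector spaces, each remaining axiom equates two composites of structure maps whose common domain is built using $\Sq$ and $\otimes$. The functors $\Sym$, $\Sq$, and $\otimes$ preserve surjections, so $\rho$ induces a surjection onto this domain from the corresponding expression in $\Sym$. Each axiom for $\Sq$ therefore follows from the same axiom for $\Sym$.

By Lemma \ref{lem:basis}, $\Sq$ preserves finite-dimensionality. Hence $\FVEC_k^{op}$ is a differential linear category, and we transport its structure along the monoidal equivalence $(-)^\ast:\FVEC_k^{op}\to\FVEC_k$.
\end{proof}

In this model, a smooth map $k^n\to k^r$ is an $r$-tuple of polynomials modulo the $\theta(x_i)$, with the usual substitution and differentiation. As in a cofree Cartesian differential category, such a map is an arbitrary choice of Taylor expansion at each point, except that here the expansions are truncated.

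\begin{proposition}\label{prop:unit} In the model of Theorem \ref{thm:finite}, the algebra of smooth maps $k^n\to k$ is
\[ \prod_{c\in k^n} k[x_1,\dots,x_n]\big/\big((x_1-c_1)^p,\dots,(x_n-c_n)^p\big) \]
with derivatives computed in each factor. Evaluation identifies the differential constants $k^n\to k^r$ with the set of all functions $k^n\to k^r$. The maps $\varsigma=(x_1^q,\dots,x_n^q)$ form a differential constant unit, and $\varsigma\circ f$ is the differential constant with the same values as $f$.
\end{proposition}
\begin{proof} Since $\theta(x)=\prod_{c\in k}(x-c)^p$, the decomposition is the Chinese remainder theorem. Each factor has a basis of monomials in the $x_i-c_i$ with exponents less than $p$. So its only elements with vanishing partial derivatives are the scalars, which proves the second claim. For every smooth $f$ we have $f\circ\varsigma=\varsigma\circ f$, and this map is obtained by raising the components of $f$ to the $q$-th power. In the factor indexed by $c$, this replaces $f$ by the scalar $f(c)$. The last claim follows.
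\end{proof}

No smaller exponential is possible, and no infinite field will do.

\begin{proposition}\label{prop:bound} Let $\X$ be a differential linear category whose scalars form a field $k$. If $\X(H,I)$ is finite-dimensional, then $k$ is finite and $\dim\X(H,I)\geq \mathrm{char}(k)\cdot\vert k\vert$.
\end{proposition}
\begin{proof} The algebra homomorphism $k[x]\to\X(H,I)$ sending $x$ to $\eps$ commutes with differentiation and with evaluation at scalars. Let $C\subseteq k$ be finite, and let $r\geq 1$ be such that $(r-1)!\neq 0$ in $k$. By Hermite interpolation, the linear map $f\mapsto(f^{(j)}(c))_{j<r,\,c\in C}$ is already surjective on polynomials. So $\dim\X(H,I)\geq r\vert C\vert$. Taking $r=1$ shows that $k$ is finite, and we may then take $C=k$ and $r=\mathrm{char}(k)$.
\end{proof}

\begin{corollary}\label{cor:fvec} $\FVEC_k$ admits the structure of a differential linear category if and only if $k$ is finite. For $k=\F_q$, the least possible dimension of $\oc I$ is $pq$.
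\end{corollary}

\begin{remark}\label{rem:exterior} Dividing by $x^q-x$ rather than by its $p$-th power gives the model of linear logic studied in \cite{VZ14}. There $\oc I$ has dimension $q$, so it has no codereliction. By Proposition \ref{prop:unit}, its coKleisli category is our category of differential constants. Similarly, the exterior algebra on $\F_2$ has dimension $2<4$, so it is not the object $\oc I$ of any differential linear structure on $\FVEC_{\F_2}$. What fails is the digging. In the dual form, it would be an algebra homomorphism $\Lambda\Lambda(0)\to\Lambda(0)=\F_2$ sending a generator of square zero to $1$.
\end{remark}

\section{Compact Closed Models over Arbitrary Fields}\label{sec:fields}

In this section, we pass from finite fields to arbitrary ones. The device of reaching complex tensor categories through ultraproducts in growing characteristic is borrowed from work on Deligne's interpolation categories \cite{Har16}.

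It is convenient to replace $\FVEC_{\F_q}$ by the equivalent category $\MAT(\F_q)$ of natural numbers and matrices, using the monomial bases of Lemma \ref{lem:basis}. All of the structure in Theorem \ref{thm:finite} is computed by substituting, multiplying, and reducing modulo $\theta\in\F_p[x]$. We record the consequence:
\begin{equation}\label{eq:rational}
\begin{minipage}{0.85\textwidth}
The structure maps of $\MAT(\F_q)$ have entries in $\F_p$, and the entries of $\oc f$ lie in the subring generated by the entries of $f$.
\end{minipage}
\end{equation}
Here the structure maps include the symmetries, the biproduct maps, the duality maps, and the inverses of the Seely maps.

Let $(k_i)$ be a family of finite fields and let $\U$ be an ultrafilter on its index set. The category $\prod_\U\MAT(k_i)$ has as objects the families $(n_i)$ of natural numbers. Its maps are families of matrices, where two families are identified when they agree for $\U$-almost all $i$.

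\begin{lemma}\label{lem:ultra} With componentwise structure, $\prod_\U\MAT(k_i)$ is a compact closed differential linear category. Its scalars form the field $\prod_\U k_i$, and its smooth maps have a differential constant unit.
\end{lemma}
\begin{proof} Composition, addition, $\otimes$, and $\oc$ each involve finitely many maps, so they respect the identification. Every axiom, including functoriality and naturality, is an equation that holds in each component. If $\mathsf{D}[f]=0$, then $\mathsf{D}[f_i]=0$ for almost all $i$, and so $\varsigma\circ f=f=f\circ\varsigma$ by Proposition \ref{prop:unit}.
\end{proof}

This brings us to our main existence theorem.

\begin{theorem}\label{thm:fields} For every field $F$, there is a non-trivial $F$-linear compact closed differential linear category. Moreover, there is a compact closed differential linear category whose semiring of scalars is isomorphic to $\C$.
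\end{theorem}
\begin{proof} For a finite subset $\Sigma\subseteq F$, let $R_\Sigma$ be the subring that it generates. This is a non-zero finitely generated ring, so its quotient by a maximal ideal is a finite field $k_\Sigma$. Let $\varphi_\Sigma:R_\Sigma\to k_\Sigma$ be the quotient map. The sets $\lbrace\Sigma: c\in\Sigma\rbrace$, for $c\in F$, have the finite intersection property, so they all belong to some ultrafilter $\U$. For each $c$, the element $\varphi_\Sigma(c)$ is then defined for almost all $\Sigma$, and we obtain a ring homomorphism $F\to\prod_\U k_\Sigma$. The first claim now follows from Lemma \ref{lem:ultra}.

For the second, let $\U$ be a non-principal ultrafilter on the primes, and let $k_p$ be the field with $p^{p!}$ elements. For each $d\geq 1$ we have $\F_{p^d}\subseteq k_p$ whenever $p\geq d$. Call a map $(f_p)$ of $\prod_\U\MAT(k_p)$ \emph{bounded} if there is a single $d$ such that $f_p$ has entries in $\F_{p^d}$ for almost all $p$. Any multiple of $d$ then works as well. So bounded maps are closed under composition, addition, and $\otimes$. By (\ref{eq:rational}), they are closed under $\oc$ and include all of the structure maps. They therefore form a compact closed differential linear category. Its scalars are the directed union of fields
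\[ L=\bigcup_{d\geq 1}L_d \qquad\text{where}\qquad L_d=\prod\nolimits_\U\F_{p^d}. \]
The field $L$ has characteristic zero, since $\U$ is non-principal. A monic polynomial of degree $n$ over $L_d$ splits over $L_{d\cdot n!}$, because this holds in each component. Hence $L$ is algebraically closed. Its cardinality is at most $2^{\aleph_0}$, and $r\mapsto(\lfloor rp\rfloor)_p$ is an injection of the interval $[0,1)$ into $L_1$. By Steinitz's theorem, an algebraically closed field of characteristic zero and cardinality $2^{\aleph_0}$ is isomorphic to $\C$.
\end{proof}

\begin{example} In the model with scalars $\C$, the object $H$ contains the usual states of the Fock space. Indeed, the interpolation argument of Proposition \ref{prop:bound} shows that the maps $(a^+)^n\ket{c}:I\to H$, for $n\geq 0$ and $c\in\C$, are linearly independent. Nevertheless, $H$ has a dual. Taking the trace of $a^-a^+=1+a^+a^-$ shows that the identity of $H$ has trace zero. For a finite-dimensional Hilbert space this would force $H=0$. Here it only reflects the fact that the $p$-th component of $H$ has dimension divisible by $p$.
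\end{example}

As $p$ grows, the truncation in Proposition \ref{prop:unit} disappears, and a cofree category emerges.

\begin{proposition}\label{prop:cofree} Let $\U$ be a non-principal ultrafilter on the primes. For the smooth maps of $\prod_\U\MAT(\F_p)$, the comparison functor (\ref{eq:compare}) is full. Hence, identifying $f$ and $g$ whenever $\varsigma\circ\partial^n[f]=\varsigma\circ\partial^n[g]$ for all $n$ gives a cofree Cartesian differential category.
\end{proposition}
\begin{proof} Let $f_n:A\times A^n\to B$ be a sequence of differential constants that are multilinear and symmetric in their last $n$ arguments. For fixed $n$, being a differential constant which is additive and symmetric in these arguments amounts to finitely many equations. So, after changing $f_n$ to zero on a set of primes that is not in $\U$, we may assume that all of its components $f_{n,p}$ have these properties. By Proposition \ref{prop:unit}, $f_{n,p}$ is a function, and it is $\F_p$-multilinear in its last $n$ arguments since it is additive in each. Again by Proposition \ref{prop:unit}, there is a smooth map $g_p$ whose expansion at each point $c$ is
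\[ \sum_{n<p}\frac{1}{n!}\,f_{n,p}(c;\,x-c,\dots,x-c), \]
where the multilinear maps $f_{n,p}(c;-)$ are extended to polynomial arguments. By symmetry, $\partial^n[g_p]$ has the same values as $f_{n,p}$ when $n<p$. Thus $\varsigma\circ\partial^n[g_p]=f_{n,p}$ for all $p>n$, and $g=(g_p)$ is sent to the given sequence. The last claim follows because (\ref{eq:compare}) is the identity on objects.
\end{proof}

\section{Differential Constants from Traces}\label{sec:necessary}

In this section, we show that the unusual features of the above models are forced. Throughout, $\X$ is a differential linear category in which $H=\oc I$ has a dual.

We write $\Tr:\X(A\otimes H,B\otimes H)\to\X(A,B)$ for the partial trace, and $\tr$ for the scalar trace of an endomorphism of an object with a dual. We use their standard properties \cite{JSV96}. The partial trace is additive, it is natural in $A$ and $B$, and $\Tr((1\otimes g)f)=\Tr(f(1\otimes g))$. Also $\tr(fg)=\tr(gf)$ and $\tr(\Tr(f))=\tr(f)$. In particular, $\tr(ue)=eu=1$. We put $\omega=\tr(1_H)$.

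\begin{lemma}\label{lem:geom} The smooth map $t=\Tr(m):H\to I$ satisfies $t(0)=1$, $t(1)=\omega$, and $t'=t+xt'$.
\end{lemma}
\begin{proof} By Lemma \ref{lem:ket}.(iv), $t(c)=\tr(\oc(c))$, which gives the two values. By the other parts of Lemma \ref{lem:ket}, we compute:
\begin{align*}
ta^+ &= \Tr\big(m(a^+\otimes 1)\big) = \Tr\big(a^+m(1\otimes a^-)\big) \\
&= \Tr(a^-a^+m) \\
&= t+\Tr(a^+a^-m) \\
&= t+\Tr\big(a^+m(1\otimes a^-)\big)\,a^- \\
&= t+ta^+a^-
\end{align*}
Since $ta^+a^-\ket{x}=x\,t'(x)$, this is the required equation.
\end{proof}

The map $P$ in the next statement is the usual projection onto the integrals of a Hopf algebra, in the form of a trace \cite{Kup96}. It behaves like a Dirac delta function.

\begin{proposition}\label{prop:kappa} Suppose that $\X$ has negatives.
\begin{enumerate}[{\em (i)}]
\item $\kappa=(1-x)t$ is a differential constant with $\kappa(0)=1$ and $\kappa(1)=0$.
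\item There is a map $P:H\to H$ with $xP(x)=0$ and $\tr(P)=1$.
\end{enumerate}
\end{proposition}
\begin{proof} For (i), Lemma \ref{lem:geom} gives $\kappa'=(1-x)t'-t=0$ and $\kappa(0)=1$, and clearly $\kappa(1)=0$. For (ii), define $J:H\to H\otimes H$ by $J\ket{z}=\ket{{-z},z}$. Put $N=J\nabla$ and $P=\Tr(N)$. Since $N\ket{x,y}=\ket{{-x-y},\,x+y}$, we have:
\[ (1\otimes a^-)N=N(a^-\otimes 1)+N(1\otimes a^-) \]
The first and last terms have the same partial trace. Cancelling it leaves $Pa^-=0$, that is, $xP(x)=0$. Finally, $\nabla J\ket{z}=\ket{0}$, so $\tr(P)=\tr(J\nabla)=\tr(\nabla J)=\tr(ue)=1$.
\end{proof}

\begin{example} In the model of Theorem \ref{thm:finite}, the transpose of $m$ sends $z^j$ to $x^jy^j$. So $t=\sum_{j<pq}x^j$ and $\kappa=1-x^{pq}=1-x^p$. Over a prime field, the trace thus recovers the differential constant unit as $\varsigma=1-\kappa$.
\end{example}

We can now rule out each of the classes of Definition \ref{def:classes}.

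\begin{theorem}\label{thm:dual} Let $\X$ be a differential linear category in which $\oc I$ has a dual.
\begin{enumerate}[{\em (i)}]
\item If $\X$ is Taylor or Lafont, then $\omega=1+\omega$.
\item If the scalars form a field, then $\X$ is not well-pointed. If this field has characteristic zero, then there is a non-zero smooth map all of whose derivatives vanish at every scalar.
\end{enumerate}
\end{theorem}
\begin{proof} Suppose first that $\X$ is Taylor. Differentiating $t'=t+xt'$ a further $n$ times and evaluating at $0$ gives $t^{(n+1)}(0)=(n+1)t^{(n)}(0)$. The right-hand side is also the $(n+1)$-th derivative of $1+xt$ at $0$. As $t(0)=1$, we conclude that $t=1+xt$. Evaluating at $1$ gives $\omega=1+\omega$.

Suppose next that $\X$ is Lafont. We work in $\X^{op}$, where $H$ is the free commutative monoid on one generator $x$. We use elements as a shorthand for multilinear identities. Make $H\oplus H$ into a commutative monoid, with unit $(1,0)$, by
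\[ (f_1,g_1)(f_2,g_2)=(f_1f_2,\ f_1g_2+g_1f_2+xg_1g_2). \]
This is the result of adjoining to $H$ an element $y=(0,1)$ with $y^2=xy$. Let $\varphi=(\varphi_0,\varphi_1):H\to H\oplus H$ be the monoid morphism with $\varphi(x)=y$. Both $(f,g)\mapsto f$ and $(f,g)\mapsto f+xg$ are monoid morphisms to $H$. Their composites with $\varphi$ send $x$ to $0$ and to $x$ respectively. By freeness, $\varphi_0=\oc(0)$ and $f=\varphi_0(f)+x\varphi_1(f)$. It follows that
\[ \varphi(xf)=y\,\varphi(f)=\big(0,\ \varphi_0(f)+x\varphi_1(f)\big)=(0,f). \]
Multiplication by $x$ is $a^-$. So in $\X$ we have shown that $1=ue+\varphi_1a^-$ and $a^-\varphi_1=1$. Taking traces gives $\omega=1+\tr(\varphi_1a^-)=1+\omega$.

For (ii), the map $P$ of Proposition \ref{prop:kappa} is non-zero, since its trace is $1$. Differentiating $xP=0$ gives $xP^{(n+1)}+(n+1)P^{(n)}=0$ for all $n\geq 0$. At a scalar $c\neq 0$, we get $P(c)=0$, and then $P^{(n)}(c)=0$ for all $n$ by induction. At $0$, we get $(n+1)P^{(n)}(0)=0$. So $P$ vanishes at every scalar, and in characteristic zero so do all of its derivatives.
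\end{proof}

Part (i) explains the infinite scalars of the standard compact closed models: they come from freeness or from Taylor expansion, and not from compact closure alone. Part (ii) shows that the functor of Proposition \ref{prop:cofree} could not have been faithful.

\section{Codigging}\label{sec:codig}

In this section, we apply Theorem \ref{thm:dual} to codigging. We no longer assume that any object has a dual. Instead, we use the codigging to construct a duality.

\begin{definition}\label{def:codig} \cite{KL23} A \textbf{codigging} on a differential linear category is a natural map $\mu:\oc\oc A\to\oc A$ such that:
\begin{enumerate}[{\bf [M.1]}]
\item $(\oc,\mu,\eta)$ is a monad
\item $\mu\nabla=\nabla(\mu\otimes\mu)$ and $\mu u=u$
\item $\eps\mu=(e\mu\otimes\eps\eps)\Delta$
\end{enumerate}
\end{definition}

We will only use \textbf{[M.1]} and \textbf{[M.2]}. Fix a codigging. For $f:A\to\oc B$, write $f^\sharp=\mu\,\oc(f):\oc A\to\oc B$. For $v,w:I\to\oc A$, write $v\ast w=\nabla(v\otimes w)$ and $\exp(v)=v^\sharp\ket{1}$. Lastly, using $u:I\to H$, put $E=eu^\sharp:H\to I$. That these maps behave like exponentials is due to Vicary \cite{Vic08} and to Kerjean and Lemay \cite{KL23}. We include the short proofs.

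\begin{lemma}\label{lem:exp} With the above notation:
\begin{enumerate}[{\em (i)}]
\item $\exp(v+w)=\exp(v)\ast\exp(w)$, $\exp(0)=u$, and $\exp(\eta c)=\ket{c}$ for every scalar $c$;
\item $f^\sharp\exp(v)=\exp(f^\sharp v)$, and in particular $\oc(g)\exp(v)=\exp(\oc(g)v)$;
\item $E(x+y)=E(x)E(y)$, $E(0)=1$, $E\eta=1$, and $E'=E$;
\item $[u,\eta]^\sharp=(E\otimes 1)\chi:\oc(I\oplus I)\to H$.
\end{enumerate}
\end{lemma}
\begin{proof} The first two equations of (i) follow from (\ref{eq:bialg}) and \textbf{[M.2]}, since $\Delta\ket{1}=\ket{1}\otimes\ket{1}$ and $e\ket{1}=1$. The third holds because $\eta^\sharp=1$. Part (ii) follows from the monad laws $f^\sharp v^\sharp=(f^\sharp v)^\sharp$ and $(\eta g)^\sharp=\oc(g)$.

For (iii), $E$ is a composite of the monoid morphisms $\oc(u)$, $\mu$, and $e$, which gives the first two equations. Next, $E\eta=eu^\sharp\eta=eu=1$, and so $E'=E\nabla(1\otimes\eta)=E$.

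For (iv), recall that $u=\oc(0)e_0^{-1}$ with $0:0\to I$. By naturality of $\mu$, the map $u^\sharp$ factors through this $\oc(0)$, and hence through $u$. As $eu=1$, we get $u^\sharp=uE$. Now $\oc[u,\eta]=\nabla(\oc(u)\otimes\oc(\eta))\chi$, so \textbf{[M.2]} gives $[u,\eta]^\sharp=\nabla(uE\otimes 1)\chi=(E\otimes 1)\chi$.
\end{proof}

Call a map $\pi:A\to\oc B$ \textbf{primitive} if $e\pi=0$ and $\Delta\pi=\pi\otimes u+u\otimes\pi$. The next lemma does not involve the codigging.

\begin{lemma}\label{lem:prim} In a Lafont differential linear category, every primitive map $\pi$ satisfies $\pi=\eta\eps\pi$. In a Taylor one, this holds for every primitive map $\pi:I\to H$.
\end{lemma}
\begin{proof} In the Lafont case, give $I\oplus A$ the cocommutative comonoid structure dual to that of a square-zero extension. Then $[u,\pi]:I\oplus A\to\oc B$ is a comonoid morphism exactly when $\pi$ is primitive. Both $\pi$ and $\eta\eps\pi$ are primitive, and they have the same composite with $\eps$. So they are equal by cofreeness.

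In the Taylor case, let $\lambda=\eps\pi$, so that $a^-\pi=\lambda u$. Consider $h=m(1\otimes\pi):H\to H$. By Lemma \ref{lem:ket}, we have $h(0)=ue\pi=0$ and
\[ h'=a^+m(1\otimes a^-\pi)=\lambda\,a^+ue=\lambda\,\eta e. \]
The map $\lambda\,\eta\eps$ has the same value at $0$ and the same derivative, so it equals $h$. Evaluating at $1$ gives $\pi=\lambda\eta$.
\end{proof}

We now identify $H^{\otimes n}$ with $\oc(I^n)$ by the Seely maps, and define:
\[ b=Em:H\otimes H\to I \qquad\qquad \gamma=\exp(\eta\otimes\eta):I\to H\otimes H \]
The pairing $b\ket{x,y}=E(xy)$ is the kernel of the Laplace transform studied in \cite{KL24}. The map $\gamma$ is its mirror image.

\begin{proposition}\label{prop:selfdual} Let $\X$ be a differential linear category with a codigging. If $\X$ is Lafont, Taylor, or well-pointed, then $b$ and $\gamma$ exhibit $H$ as its own dual.
\end{proposition}
\begin{proof} The map $b$ is symmetric. So is $\gamma$, by Lemma \ref{lem:exp}.(ii) applied to the swap of $I\oplus I$. It is therefore enough to prove one snake equation, namely that $s=(b\otimes 1)(1\otimes\gamma)$ is the identity of $H$. We first establish three properties of $s$ that need no extra hypothesis.

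First, $s$ fixes each $\ket{c}$. By Lemma \ref{lem:ket}.(iv), $b(\ket{c}\otimes 1)=E\,\oc(c)$. By Lemma \ref{lem:exp}.(ii) and (iv), the maps $\oc(c)\otimes 1$ and $E\otimes 1$ commute with $\exp$. Since $E\,\oc(c)\,\eta=c$, we get:
\begin{equation}\label{eq:points}
s\ket{c}=(E\,\oc(c)\otimes 1)\gamma=\exp(\eta c)=\ket{c}
\end{equation}

Second, $s$ is a bialgebra morphism. The maps $\Delta\otimes 1$ and $e\otimes 1$ have the form $\oc(g)$, as do the maps that insert a factor $u$. So Lemma \ref{lem:exp}, \textbf{[dC.1]}, and \textbf{[dC.2]} give
\begin{equation}\label{eq:copair}
(\Delta\otimes 1)\gamma=\exp(\eta\otimes u\otimes\eta+u\otimes\eta\otimes\eta)=\gamma_{13}\ast\gamma_{23} \qquad\qquad (e\otimes 1)\gamma=u
\end{equation}
where $\gamma_{ij}$ is $\gamma$ placed in the factors $i$ and $j$, with $u$ in the remaining factor. Dually, Lemma \ref{lem:exp}.(iii) gives $b\ket{x+y,z}=b\ket{x,z}\,b\ket{y,z}$ and $b\ket{0,z}=1$. By symmetry, the same equations hold on the other side. We use Sweedler notation, writing $\gamma^1\otimes\gamma^2$ and $\tilde\gamma^1\otimes\tilde\gamma^2$ for two copies of $\gamma$. Then $s(h)=b(h,\gamma^1)\gamma^2$, and:
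\begin{align*}
s(g\ast h)&=b(g,\gamma^1_{(1)})\,b(h,\gamma^1_{(2)})\,\gamma^2=b(g,\gamma^1)\,b(h,\tilde\gamma^1)\,\gamma^2\ast\tilde\gamma^2=s(g)\ast s(h)\\
\Delta s(h)&=b(h,\gamma^1\ast\tilde\gamma^1)\,\gamma^2\otimes\tilde\gamma^2=b(h_{(1)},\gamma^1)\,b(h_{(2)},\tilde\gamma^1)\,\gamma^2\otimes\tilde\gamma^2=(s\otimes s)\Delta(h)
\end{align*}
Likewise $su=(e\otimes 1)\gamma=u$ and $es=b(1\otimes u)=e$.

Third, consider $\pi=(\eps\otimes 1)\gamma=(1\otimes\eps)\gamma$. Applying $\eps$ to the last factor in (\ref{eq:copair}) and using (\ref{eq:bialg}) shows that $\pi$ is primitive. By (\ref{eq:points}), $E\pi=\eps(E\otimes 1)\gamma=\eps\ket{1}=1$. By Lemma \ref{lem:ket},
\[ b(\eta\otimes 1)=Em(a^+u\otimes 1)=Ea^+m(u\otimes a^-)=E\eta\,ea^-=\eps. \]
Therefore $s\eta=\pi$. We also have $\eps s=b(1\otimes\pi)$.

We can now finish. If $\X$ is well-pointed, then $s=1$ by (\ref{eq:points}). If $\X$ is Lafont or Taylor, then $\pi=\lambda\eta$ for a scalar $\lambda$ by Lemma \ref{lem:prim}, and $\lambda=E\pi=1$. Thus $s\eta=\eta$ and $\eps s=\eps$. In the Lafont case, $s$ is a comonoid morphism with $\eps s=\eps$, so $s=1$. In the Taylor case, $s$ is a monoid morphism fixing $\eta$, so it fixes each power $\eta\ast\dots\ast\eta=(a^+)^nu$. This says that $s$ and $1_H$ have the same derivatives at $0$, so again $s=1$.
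\end{proof}

Combining this with the previous section gives our main result on codigging.

\begin{theorem}\label{thm:codig} Let $\X$ be a differential linear category with a codigging.
\begin{enumerate}[{\em (i)}]
\item If $\X$ is Lafont or Taylor, then it has a scalar with $\omega=1+\omega$. So it is trivial if it has negatives.
\item If the scalars form a field, then $\X$ is not well-pointed.
\item If the scalars form a field $k$, then $\X(H,I)$ is infinite-dimensional. In particular, no differential linear structure on $\FVEC_k$ has a codigging.
\end{enumerate}
\end{theorem}
\begin{proof} Parts (i) and (ii) follow from Proposition \ref{prop:selfdual} and Theorem \ref{thm:dual}.

For (iii), by Proposition \ref{prop:bound} we may assume that $k$ has characteristic $p>0$. We use the orbit-counting argument behind Touchard's congruence for the Bell numbers. Define a linear map $\X(H,I)\to k[[T]]$ by $\widehat{f}=\sum_{i\geq 0}f^{(p^i)}(0)\,T^i$. Let $g=E-1$, so that $g(0)=0$ and $g^{(n)}(0)=1$ for all $n\geq 1$. By Fa\`a di Bruno's formula,
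\[ (f\circ g)^{(p^i)}(0)=\sum_{\Pi}f^{(\vert\Pi\vert)}(0), \]
where $\Pi$ runs over the partitions of the set $\mathbb{Z}/p^i$ and $\vert\Pi\vert$ is the number of blocks. The group $\mathbb{Z}/p^i$ acts on these partitions by translation. Every non-trivial orbit has size divisible by $p$, and so contributes zero. The fixed partitions are the partitions into the cosets of a subgroup, and there is one with $p^j$ blocks for each $0\leq j\leq i$. Hence $\widehat{f\circ g}=\widehat{f}/(1-T)$. Since $\widehat{x}=1$, the $n$-fold composite of $g$ is sent to $(1-T)^{-n}$. These series are linearly independent, and so the iterates of $g$ are as well.
\end{proof}

We end with the consequence for the quantum harmonic oscillator. The following are the conditions of Vicary's definition that we need.

\begin{definition}\label{def:qho} \cite[Section 3]{Vic08} Let $\X$ be a dagger symmetric monoidal category with dagger biproducts. A \textbf{categorical quantum harmonic oscillator} on $\X$ is a choice of cofree cocommutative comonoids $(\oc A,\Delta,e,\eps)$ such that $\oc(f^\dagger)=\oc(f)^\dagger$, the Seely maps are unitary, and $\eps\eps^\dagger=1$.
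\end{definition}

\begin{corollary}\label{cor:vicary} If $\X$ has a categorical quantum harmonic oscillator, then it has a scalar with $\omega=1+\omega$. In particular, no non-trivial $\C$-linear category has one.
\end{corollary}
\begin{proof} Cofree cocommutative comonoids form a storage modality, and in the presence of biproducts this modality has a codereliction $\eta$ \cite{Lem21}. So $\X$ is a Lafont differential linear category. Since the Seely maps are unitary, taking daggers in the definitions of $\nabla$ and $u$ gives $\nabla^\dagger=\Delta$ and $u^\dagger=e$. The daggers of the last two equations in (\ref{eq:bialg}) then say that $\eps^\dagger$ is primitive. By Lemma \ref{lem:prim}, $\eps^\dagger=\eta\eps\eps^\dagger=\eta$.

Now put $\mu=\delta^\dagger$, which is natural because $\oc$ commutes with the dagger. The daggers of the comonad laws give \textbf{[M.1]}. The fact that $\delta$ is a comonoid morphism gives \textbf{[M.2]}. Precomposing \textbf{[dC.4]} with $u\otimes 1$ gives $\delta\eta=\nabla(\delta u\otimes\eta\eta)$, whose dagger is \textbf{[M.3]}. So $\mu$ is a codigging, and Theorem \ref{thm:codig}.(i) applies.
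\end{proof}

\end{document}
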